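\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,proof}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\lk}{\mathrm{LK}}
\newcommand{\lke}{\mathrm{LK}_{=}}
\newcommand{\lkp}{\mathrm{LK}^{\mathrm{pair}}}
\newcommand{\lkc}{\mathrm{LK}^{\mathrm{ch}}}
\newcommand{\lks}{\mathrm{LK}_{\mathtt{shift}}}
\newcommand{\ea}{\mathrm{EA}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Pair}{\mathrm{Pair}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\pl}{\mathsf{l}}
\newcommand{\pr}{\mathsf{r}}

\begin{document}
\title{Unsound Pairing Simulates Other Unsound Inferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend $\lk$ by an unsound inference that introduces two universal quantifiers from the projections of one characteristic variable. The resulting calculus is non-elementarily faster than $\lk$ with cut. It polynomially simulates every calculus for which elementary arithmetic proves a Herbrand bound that is a tower of polynomial height, and it is itself such a calculus. As a consequence, Skolem functions and extensional $\varepsilon$-terms can be eliminated in polynomial time in every theory with pairing.
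\end{abstract}

\maketitle

\section{Introduction}

Here is an argument that nobody should accept:
\begin{enumerate}
\item Let $a$ be any person.
\item The father of $a$ is acquainted with the mother of $a$.
\item Since $a$ was arbitrary, any two people are acquainted.
\end{enumerate}
Its last step has the form
\begin{equation}\label{rule}
\vcenter{\infer{\Gamma\vdash\Delta,\forall x\,\forall y\,A(x,y)}{\Gamma\vdash\Delta,A(\pl(a),\pr(a))}}
\end{equation}
Two terms built from one characteristic variable are treated as independent. This is unsound, since not every two people have a child together. It is nevertheless harmless if the statement finally proved says nothing about fathers, mothers or identity: a counterexample to that statement could be inflated to one in which they do.

Aguilera and Baaz \cite{AB} proposed the study of calculi that are unsound locally but correct globally. They introduced $\lk^+$ and $\lk^{++}$, and compared them with a calculus $\lks$ of deep quantifier shifts and with the $\varepsilon$-calculus. They closed by asking what other unsound rules can be added, and how much faster the resulting calculi can be. Their speed-up results concern cut-free proofs and are not used here. Once cuts are allowed, $\lk^+$, $\lk^{++}$ and $\lks$ are only polynomially faster than $\lk$ (see also \cite{BG}).

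We allow cuts throughout and show that the search for faster rules has an endpoint within a broad class. Call a calculus \emph{tame} if elementary arithmetic proves that a proof of size $n$ yields a Herbrand expansion bounded by a tower of exponentials of height polynomial in $n$. All the calculi just named are tame, and so is the $\varepsilon$-calculus with equality and extensionality. Our main result is that $\lk$ polynomially simulates \emph{every} tame calculus once the hypotheses provide ordered pairs. Hence the calculus $\lkp$ built on \eqref{rule} is a fastest tame calculus. We also show that it is non-elementarily faster than $\lk$.

The main result bears on Pudl\'ak's question about the cost of eliminating Skolem functions from proofs with cuts \cite[Problem 22]{CK}, and on the corresponding question for $\varepsilon$-terms \cite{BL}. Restricted kinds of proofs are treated in \cite{BHW,Kom}. For unrestricted proofs, Avigad \cite{Avi} gave a polynomial-time elimination in theories that code arbitrary finite functions. Such theories interpret arithmetic. We show that pairs suffice, although a theory with pairing may be decidable (see \cite{FR,Vis}).

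Several ideas are borrowed. Simulating a calculus by formalizing its correctness goes back to Cook \cite{Cook} and to Kraj\'i\v{c}ek and Pudl\'ak \cite{KP} in propositional logic. In theories that code sequences, Solovay's shortening of cuts and partial truth definitions make this method available for first-order proofs \cite{Pud}. Our task is to make it work without sequences. The iterated binary trees used for this are those behind the non-elementary lower bound for deciding theories of pairing \cite{FR}; we need short \emph{proofs} of their properties. The lower bound in Section~\ref{SectSpeedup} uses Monk's colourings \cite{Monk}, whose connection with the number of variables in a proof is explained in \cite{HHM}.

\section{Pairing Inferences}\label{SectDefs}

We use $\lk$, with cut, and its terminology as in \cite{AB}. Adding the equality axioms as initial sequents gives $\lke$. End-sequents are closed, and the size $|\pi|$ of a proof is its number of symbols. We reuse derived sequents freely, since tree-like and sequence-like proofs with cut are polynomially equivalent \cite{Pud}. We may assume that a proof uses no symbols besides those of its end-sequent and of its calculus: the others can be replaced by a dummy constant or by $\bot$.

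Put $2_0(x)=x$, $2_{k+1}(x)=2^{2_k(x)}$ and $2_k=2_k(1)$. Elementary arithmetic $\ea$ is $\mathrm{I}\Delta_0+\exp$. When we say that $\ea$ proves a statement involving $2_k(x)$, the existence of this number is a hypothesis of the statement.

\begin{defi}[$\lkp$]
Let $\pl,\pr$ be unary function symbols and $0,1$ constants. The calculus $\lkp$ extends $\lke$ by the initial sequent $0=1\vdash$ and by the rule \eqref{rule}, in which $a$ must not occur in the conclusion. The symbols $=,\pl,\pr,0,1$ must not occur in the end-sequent.
\end{defi}

The last requirement is global, like substitutability in \cite{AB}. Sequents with an equality of their own are covered by renaming it and listing its axioms in the antecedent.

\begin{proposition}
Every $\lkp$-derivable sequent is valid.
\end{proposition}
\begin{proof}
Let $M$ falsify an equality-free sequent. Make $M\times\mathbb N$ a structure by pulling back the relations of $M$ and letting functions act on first coordinates, with second coordinate $0$. It falsifies the same sequent. Being infinite, it has two distinct elements and a surjection $(\pl,\pr)$ onto its square. All inferences preserve validity in this expansion.
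\end{proof}

We next make tameness precise. Let $\theta_S$ be the negation of a sequent $S$, written as a sentence in negation normal form. For each subformula $B(\vec x)$ of $\theta_S$ take a new predicate $R_B(\vec x)$. If $B$ is existential, also take a new function symbol $f_B(\vec x)$. The \emph{clause form} $\cl(S)$ consists of $R_{\theta_S}$, the equality axioms for $=$ and the symbols of $S$, and the clauses
\begin{gather*}
R_B\to B\ \ (B\text{ a literal}),\qquad R_{B\wedge C}\to R_B,\qquad R_{B\wedge C}\to R_C,\\
R_{B\vee C}\to R_B\vee R_C,\qquad R_{\forall yC}(\vec x)\to R_C(\vec x,y),\qquad
R_{\exists yC}(\vec x)\to R_C(\vec x,f_{\exists yC}(\vec x)).
\end{gather*}
The universal closures of these clauses imply $\theta_S$ by an $\lk$-proof of polynomial size.

A finite set $U$ of quantifier-free formulae is \emph{$N$-consistent} if one truth assignment satisfies all its instances by ground terms of depth at most $N$. Ground terms are built from the symbols of $U$ and a dummy constant. By Herbrand's theorem, $S$ is valid if and only if $\cl(S)$ fails to be $N$-consistent for some $N$.

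\begin{defi}[Tame calculus]
A \emph{calculus} is a set of proofs recognized by a fixed polynomial-time machine, each proof containing its end-sequent. It is \emph{tame} if, for some polynomial $q$, $\ea$ proves: whenever $\pi$ is a proof of $S$, the set $\cl(S)$ is not $2_{q(|\pi|)}$-consistent.
\end{defi}

Nothing is assumed about the form of the proofs or of their correctness condition. To establish tameness we use the following standard fact. It holds because lowering the cut rank by one, and extracting Herbrand instances from a cut-free proof, each cost a fixed number of exponentials, provably in $\ea$ \cite[Section V.5]{HP}.

\begin{lemma}\label{herb}
For some constant $c$, $\ea$ proves the following. Let $U$ be a finite set of quantifier-free formulae. If $\lk$ refutes its universal closure by a proof of size $s$ whose formulae have logical depth at most $d$, then $U$ is not $2_{c(d+1)}(s)$-consistent.
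\end{lemma}

Thus $\lk$ and $\lke$ are tame. So are $\lk^+$ and $\lk^{++}$, whose correctness proof in \cite{AB} is a polynomial-time translation into $\lk$. So is $\lks$, since each deep shift can be replaced by a cut and a proof of polynomial size.

\begin{proposition}\label{pairtame}
$\lkp$ is tame.
\end{proposition}
\begin{proof}
Argue in $\ea$, and let $\pi$ be a proof of $S$. Obtain $U$ from $\cl(S)$ by adding $0\ne1$, the equality axioms for $\pl,\pr$, and the equations $\pl\langle x,y\rangle=x$ and $\pr\langle x,y\rangle=y$ for a new symbol $\langle\cdot,\cdot\rangle$. Each inference \eqref{rule} has a polynomial-size derivation from the closure of $U$. By Lemma~\ref{herb}, $U$ is not $2_{q(|\pi|)}$-consistent for a fixed polynomial $q$.

It remains to show that $U$ is $N$-consistent whenever $\cl(S)$ is. Let the assignment $\alpha$ witness the latter. Write $t{\downarrow}$ for the normal form of a ground term under the two equations. Obtain $h(t)$ from $t{\downarrow}$ by replacing every maximal subterm headed by $\pl$, $\pr$, $0$, $1$ or $\langle\cdot,\cdot\rangle$ with the dummy constant. The map $h$ does not increase depth and commutes with the function symbols of $\cl(S)$. Declare $s=t$ true if $s{\downarrow}$ and $t{\downarrow}$ coincide, and give every other atom $R(\vec t\,)$ the value $\alpha(R(h(\vec t\,)))$. Since $S$ is equality-free, this satisfies all the required instances of $U$.
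\end{proof}

For a formula $P(z,x,y)$, read `$z$ is a pair of $x$ and $y$', let $\Pair(P)$ be the conjunction of $\exists x\exists y\,x\ne y$, of $\forall x\forall y\exists z\,P(z,x,y)$, and of the closure of
\[
P(z,x,y)\wedge P(z,x',y')\to x=x'\wedge y=y'.
\]
Pairs need not be unique. Our main theorem is the following.

\begin{theorem}\label{main}
Let $\mathcal C$ be a tame calculus. There is a polynomial-time algorithm that, given a $\mathcal C$-proof of $\Gamma\vdash\Delta$ and a formula $P$, produces an $\lke$-proof of $\Pair(P),\Gamma\vdash\Delta$.
\end{theorem}

\begin{cor}\label{optimal}
$\lkp$ is tame, and it polynomially simulates every tame calculus on equality-free sequents.
\end{cor}
\begin{proof}
Choose $\pl,\pr,0,1$ outside the sequent, and let $P(z,x,y)$ be $\pl(z)=x\wedge\pr(z)=y$. Then $\lkp$ proves $\Pair(P)$, by one application of \eqref{rule} to the formula $\exists z\,P(z,x,y)$. Use Proposition~\ref{pairtame}, Theorem~\ref{main} and a cut.
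\end{proof}

The pairing hypothesis cannot be dropped from Theorem~\ref{main}:

\begin{theorem}\label{speedup}
There are equality-free sequents $S_n$ that have $\lkp$-proofs of size polynomial in $n$, but whose $\lk$-proofs, with arbitrary cuts, all contain at least $2_n$ strong quantifier inferences.
\end{theorem}

We prove Theorem~\ref{main} in Section~\ref{SectSim} and Theorem~\ref{speedup} in Section~\ref{SectSpeedup}.

\section{Polynomial Simulation}\label{SectSim}

The strategy is to build, from pairs alone, a finite order of tower length along which one can do induction and choose arbitrary elements. Inside this order we carry out the correctness proof of $\mathcal C$. We abbreviate formulae by explicit definitions and remove these at the end using the following result.

\begin{theorem}[Avigad {\cite[Section 2]{Avi}}]\label{defs}
Suppose that a sentence is proved in logic with equality from $\exists x\exists y\,x\neq y$ and a sequence of explicit definitions of new predicates, each of which may use the earlier ones. If the sentence does not contain the new predicates, then a proof of it from $\exists x\exists y\,x\neq y$ alone can be found in polynomial time.
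\end{theorem}

\subsection{Scales}
Assume $\Pair(P)$ and fix parameters $0\ne1$. If $P(z,x,y)$ holds, write $z.0=x$ and $z.1=y$.

Consider formulae $D(i)$, $i\preceq j$ and $G(a,i,x)$. We write $\approx$ and $\prec$ for the equivalence and the strict order derived from $\preceq$, and $a[i]=x$ for $G(a,i,x)$. Call $a$ an \emph{array} if $a[i]$ is defined for every $i\in D$.

\begin{defi}[Scale]
The triple $(D,\preceq,G)$ is a \emph{scale} if:
\begin{enumerate}
\item[(S1)] $\preceq$ is a total preorder of $D$ with a first and a last element, and every element that is not first has an immediate predecessor;
\item[(S2)] for $i\in D$, the entry $a[i]$ is unique when defined, and depends only on the $\approx$-class of $i$;
\item[(S3)] an array exists, and for every array $a$, every $i\in D$ and every $x$, there is an array $b$ with $b[i]=x$ and $b[j]=a[j]$ for all $j\not\approx i$;
\item[(S4)] every nonempty subset of $D$ definable with parameters has a least element.
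\end{enumerate}
\end{defi}

Condition (S4) is a schema. A nonempty definable subset also has a greatest element, as one sees by considering its least upper bound. Hence induction on classes is available in both directions. Induction and (S3) give a recursion principle:
\begin{enumerate}
\item[(R)] Suppose that $\varphi(i,a,x)$ is $\approx$-invariant in $i$ and depends on the array $a$ only through its entries below $i$. If for all $i$ and $a$ some $x$ satisfies $\varphi$, then there is an array $a$ with $\varphi(i,a,a[i])$ for all $i$. The same holds with `above' in place of `below'.
\end{enumerate}
In particular, every definable function on the classes of $D$ is given by an array.

The \emph{initial scale} has $D=\{0,1\}$, $0\prec1$ and $a[i]=a.i$. Its arrays are the pairs. From any scale we define the \emph{next} triple $(D',\preceq',G')$ as follows.
\begin{itemize}
\item $D'$ consists of the \emph{strings}, that is, the arrays with all entries in $\{0,1\}$.
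\item $u\preceq'v$ holds unless there is a position $i$ such that $u,v$ agree below $i$, $u[i]=1$ and $v[i]=0$.
\item $G'(a,u,x)$ holds if there is a \emph{$u$-path from $a$ to $x$}. This is an array $p$ whose first entry is $a$, such that $p[i].u[i]$ equals $p[i+1]$ when $i$ is not last, and equals $x$ when $i$ is last.
\end{itemize}
So a new array is a complete binary tree whose depth is the length of the old scale.

\begin{lemma}\label{next}
The next triple of a scale is a scale, and $u\approx'v$ holds exactly when $u$ and $v$ have the same entries. Moreover, the instance of \textup{(S4)} for a predicate $X$ in the new scale follows from \textup{(S1)--(S3)} and a single instance of \textup{(S4)} in the old one.
\end{lemma}
\begin{proof}
Strings with different entries have a first difference. Thus $\preceq'$ is the lexicographic preorder and $\approx'$ is as claimed. The constant strings are first and last. To get the predecessor of a nonzero string, change its last $1$ to $0$ and all later entries to $1$. This proves (S1). By induction, any two $u$-paths from $a$ have the same entries, which gives (S2).

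For (S3), use (R) downwards to obtain an array $q$ whose last entry is a pair of $0$ and $0$, and in which every other $q[i]$ is a pair of $q[i+1]$ and $q[i+1]$. This is a $u$-path for every $u$, so its first entry is a new array.

Now let $a$ be a new array, $u$ a string and $x$ an element. Let $p$ be a $u$-path from $a$. Use (R) downwards to obtain an array $q$ of pairs such that $q[i].u[i]$ is $q[i+1]$, or $x$ if $i$ is last, while the other component of $q[i]$ is that of $p[i]$. Let $b$ be the first entry of $q$. Then $q$ is a $u$-path from $b$ to $x$. Suppose that $v$ first differs from $u$ at $i$, and let $p'$ be a $v$-path from $a$. Then $p'[i]=p[i]$. Hence the array that follows $q$ up to and including $i$, and $p'$ afterwards, is a $v$-path from $b$ to $a[v]$. So $b$ is the required modification of $a$.

For (S4), let $X$ be a nonempty set of strings. Let $\psi(i)$ say that there is $u\in X$ for which no $v\in X$ first differs from $u$ at a position $j\preceq i$ with $v[j]=0$. Suppose that $u$ witnesses $\psi$ at the predecessor of $i$; if $i$ is first, let $u\in X$ be arbitrary. If some $v\in X$ agrees with $u$ below $i$ and has $v[i]=0$, then $v$ witnesses $\psi(i)$. Otherwise $u$ does. The instance of (S4) for $\neg\psi$ therefore gives $\psi$ at the last position, and its witness is least in $X$.
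\end{proof}

Let scale $0$ be the initial scale and scale $k+1$ the next one after scale $k$, each given by three explicit definitions.

\begin{lemma}\label{short}
From $\Pair(P)$, $0\ne1$ and suitable explicit definitions, one can construct the following proofs in time polynomial in $k$, $|P|$ and $|\varphi|$:
\begin{enumerate}
\item[(a)] of \textup{(S1)--(S3)} for scale $k$, and of the description of $\approx$ in Lemma~\ref{next};
\item[(b)] of the instance of \textup{(S4)} in scale $k$ for a given formula $\varphi$;
\item[(c)] that scale $k$ contains $k+2$ elements in strictly increasing order.
\end{enumerate}
\end{lemma}
\begin{proof}
By the completeness theorem, the implications of Lemma~\ref{next} have fixed proofs, in which $P$, $X$ and the old scale are predicate letters. We substitute into these proofs. The equality axioms for the defined predicates follow successively from their definitions.

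Suppose that (a) has been proved below $k$. An instance of (S4) in scale $k$ reduces to one instance in scale $k-1$. Abbreviate the formula of that instance by a new predicate with the same parameters, and repeat. After $k$ reductions we reach scale $0$, where (S4) is immediate. This gives (b). The fixed proof of (a) for scale $k+1$ uses a fixed number of instances of (S4) in scale $k$. So $O(k^2)$ substitutions suffice in all.

For (c), assign to a position $i$ a string whose only $1$ is at $i$. This reverses the order, and the zero string lies below all such strings. These facts have fixed proofs, and they turn $k+2$ increasing elements of scale $k$ into $k+3$ increasing elements of scale $k+1$.
\end{proof}

\subsection{An inconsistent theory}
Fix a tame calculus $\mathcal C$ with polynomial $q$. We present its proofs as finite ordered structures. Such a structure records a proof $\pi$, its end-sequent $S$, tables describing $\cl(S)$, and the computation that checks all this. It is padded to at least $2q(|\pi|)$ elements.

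In the tables, symbols, clauses, literals and \emph{nodes} are elements of the structure. The nodes of a clause are its distinct subterms. Relations specify which literals and nodes belong to which clause, their symbols and signs, and which node is the $j$-th argument of a node or literal. The number $j$ is represented by the $j$-th element of the structure.

By the usual tableau encoding of computations, there are a finite relational signature $\sigma$, containing $<$, and a $\sigma$-sentence $\chi$ with two properties:
\begin{enumerate}
\item[(i)] For each fixed $c$, a $\mathcal C$-proof of $S$ yields in polynomial time an ordered model of $\chi$, with at least $c$ elements, whose tables describe $\cl(S)$.
\item[(ii)] $\ea$ proves that the tables of any ordered $m$-element model of $\chi$ describe a set of clauses that is not $2_{\lfloor m/2\rfloor}$-consistent.
\end{enumerate}

We now define a theory $\mathsf F$ in a fixed finite language. The language contains $\sigma$, constants $0,1$, a unary predicate $I$, predicates $D_\lambda,\preceq_\lambda,G_\lambda$ having $\lambda$ as an extra argument, and predicates $\Fun(g,a,y)$ and $\Rel(R,a)$. The first axioms are:
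\begin{enumerate}
\item[(F1)] $0\ne1$. The set $I$ is a linearly ordered model of $\chi$ with a last element. For each $c\in\mathbb N$, there is an axiom that $I$ has at least $c$ elements.
\item[(F2)] For each $\lambda\in I$, the triple $(D_\lambda,\preceq_\lambda,G_\lambda)$ is a scale, with (S4) for all formulae of the language. If $\lambda'$ is the successor of $\lambda$, then $D_{\lambda'}$ is the set of strings of scale $\lambda$, and $\approx_{\lambda'}$ is agreement of entries.
\item[(F3)] The scale of the last element of $I$, called the \emph{main scale}, contains $I$, and its strict order agrees with $<$ on $I$.
\end{enumerate}
From now on, arrays are those of the main scale. Let $b$ be an array, thought of as giving values to nodes. An array $a$ \emph{lists the arguments} of a node or literal \emph{under $b$} if $a[j]=b[\nu]$ whenever $\nu$ is its $j$-th argument. The remaining axioms are:
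\begin{enumerate}
\item[(F4)] For each function symbol $g$ in the tables and each array $a$, there is $y$ with $\Fun(g,a,y)$.
\item[(F5)] Let a clause and an array $b$ be given. Suppose that for each non-variable node $\nu$ of the clause, with symbol $g$, some array $a$ listing its arguments under $b$ satisfies $\Fun(g,a,b[\nu])$. Then the clause has a literal, with symbol $R$, such that every array $a$ listing its arguments under $b$ satisfies $\Rel(R,a)$ if the literal is positive, and $\neg\Rel(R,a)$ if it is negative.
\end{enumerate}

\begin{proposition}\label{incons}
$\mathsf F$ is inconsistent.
\end{proposition}
\begin{proof}
Suppose that it has a model, and let $N$ be the ordered set of classes of the main scale. We call its elements numbers. Induction along $N$ holds for all formulae. By (R), addition, multiplication and exponentiation are definable partial operations on $N$ that obey their recursion equations.

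Definable functions on $N$ are given by arrays, over which we can quantify. So the usual inductions yield two counting principles. A definable subset of $N$ can be enumerated in increasing order by an initial segment, which is proper if the subset is. And no definable function maps $[0,n]$ injectively into $[0,n)$.

\smallskip\noindent\textsc{Step I.} \emph{The order $N$ is long.} Say that $\lambda\in I$ has \emph{size} $n\in N$ if the first $n$ entries of some array represent each class of $D_\lambda$ exactly once. Sizes are unique. Let $\lambda'$ be the successor of $\lambda$. The strings with a single $1$ embed the classes of $D_\lambda$ properly into those of $D_{\lambda'}$. By downward induction on $I$, every $\lambda$ except the last has a size $n_\lambda$.

If $\lambda'$ is not last, then $2^{n_\lambda}$ exists and is at most $n_{\lambda'}$. Otherwise every number up to $n_{\lambda'}$ would have at most $n_\lambda$ binary digits. Reading these digits as a string would then map $[0,n_{\lambda'}]$ injectively into $[0,n_{\lambda'})$.

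Enumerate $I$ as $\lambda_0<\dots<\lambda_{m-1}$. By induction, $2_k$ exists and is at most $n_{\lambda_k}$ for all $k\le m-2$. By (F1), $m$ is nonstandard.

\smallskip\noindent\textsc{Step II.} \emph{A model of $\ea$.} Put $y=2_{\lfloor m/2\rfloor}$, and let $J$ consist of the numbers below $2_c(y)$ for some standard $c$. All these bounds exist by Step I. The initial segment $J$ is closed under addition, multiplication and exponentiation. It inherits bounded induction from $N$, so it is a model of $\ea$.

By induction, every definable subset of $[0,n)$, with $n\in J$, is coded by the binary digits of a member of $J$. In particular, the $\sigma$-structure $I$ is coded in $J$, where it is a model of $\chi$. By (ii), $J$ regards the set $U$ of clauses in its tables as not $y$-consistent.

\smallskip\noindent\textsc{Step III.} \emph{A satisfying assignment.} In $J$, enumerate the ground terms of $U$ of depth at most $y+m$ by increasing depth, and identify terms with their indices. This covers all terms in the relevant instances. By (R) and (F4), there is an array $e$ with the following property. For each listed term $t=g(t_1,\dots,t_r)$, some array $a$ has entry $e[t_j]$ at the $j$-th element of $I$ for all $j\le r$, and satisfies $\Fun(g,a,e[t])$.

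Declare a ground atom $R(t_1,\dots,t_r)$ true if some array $a$ with entries $e[t_1],\dots,e[t_r]$ at the first $r$ elements of $I$ satisfies $\Rel(R,a)$. This assignment is definable, so it is coded in $J$.

Consider an instance of a clause by terms of depth at most $y$. Take an array $b$ that gives each node the $e$-value of its instance. The hypothesis of (F5) holds, and its conclusion provides a true literal. So $U$ is $y$-consistent in $J$, contradicting Step II.
\end{proof}

\subsection{The simulation}
\begin{proof}[Proof of Theorem~\ref{main}]
By compactness and completeness, some finite $\mathsf F_0\subseteq\mathsf F$ has an $\lke$-refutation. Fix one; it depends only on $\mathcal C$. Given a $\mathcal C$-proof of $S$, compute the model of $\chi$ in (i), large enough for the size axioms in $\mathsf F_0$. Let it have $m$ elements.

We reason from $\Pair(P)$ and $\theta_S$. Take $0\ne1$ and define scales $0,\dots,m-1$. By Lemma~\ref{short}(c), take $c_0\prec\dots\prec c_{m-1}$ in scale $m-1$. The variables $0,1,\vec c$ are carried as extra arguments in all definitions that mention them. Interpret the language of $\mathsf F$ as follows.
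\begin{itemize}
\item $I$ is $\{c_0,\dots,c_{m-1}\}$. The relations of $\sigma$ are defined by listing their tuples in the computed model.
\item $D_\lambda,\preceq_\lambda,G_\lambda$ are defined by cases so as to be scale $k$ when $\lambda=c_k$.
\item $\Rel(R,a)$ is defined by cases on $R$. If $\vec x$ are the entries of $a$ at $c_0,c_1,\dots$, it says $R(\vec x)$ when $R$ is $=$ or a symbol of $S$, and $B(\vec x)$ when $R$ is $R_B$.
\item With $\vec x$ as before, $\Fun(g,a,y)$ says $y=g(\vec x)$ when $g$ is a symbol of $S$. It says $\exists z\,C(\vec x,z)\to C(\vec x,y)$ when $g$ is $f_{\exists zC}$. It is true when $g$ is the dummy constant.
\end{itemize}

Each axiom of $\mathsf F_0$ now has a polynomial-size proof. For (F1) and (F3), evaluate the fixed sentences on the $m$ named elements; there are polynomially many tuples to consider. For (F2), distinguish the $m$ values of $\lambda$ and apply Lemma~\ref{short}.

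For (F4) and (F5), expand the quantifiers over $I$ into finite conjunctions and disjunctions, and use the uniqueness of array entries. Then (F4) reduces to the sentences $\exists y\,y=g(\vec x)$ and $\exists y(\exists z\,C\to C(y))$. And (F5) reduces to one statement for each clause of $\cl(S)$, with $R_B$ read as $B$ and the nodes replaced by variables subject to the conditions in $\Fun$. The statement for $R_{\theta_S}$ is our hypothesis $\theta_S$. The others are equality axioms or immediate logical truths. For example, the clause for $\exists z\,C$ becomes
\[
\big(\exists z\,C(\vec x,z)\to C(\vec x,y)\big)\to\big(\neg\exists z\,C(\vec x,z)\vee C(\vec x,y)\big).
\]

Substituting into the fixed refutation gives a contradiction. Discharge $\vec c$ and $0,1$ by existential inferences, and remove the definitions by Theorem~\ref{defs}. We have refuted $\Pair(P)\wedge\theta_S$, and this gives the required sequent. Every step takes polynomial time.
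\end{proof}

\section{Non-Elementary Speed-Up}\label{SectSpeedup}

The language of $S_n$ has binary predicates $<$, $E_0,\dots,E_n$, $\in_0,\dots,\in_{n-1}$ and a ternary predicate $C$. The succedent of $S_n$ is empty. Its antecedent says:
\begin{enumerate}
\item[(A1)] $<$ is transitive, and $\forall x\exists y\,x<y$.
\item[(A2)] Each $E_k$ is an equivalence relation, and $E_0$ holds of all pairs.
\item[(A3)] For $k<n$, whether $e\in_k c$ holds depends on $e$ only through its $E_k$-class, and
\[
\forall c\forall d\,\big(cE_{k+1}d\vee\exists e\,\neg(e\in_kc\leftrightarrow e\in_kd)\big).
\]
\item[(A4)] $\forall x\forall y\,(x<y\to\exists c\,C(x,y,c))$.
\item[(A5)] There are no $x<y<z$ and $c,d,e$ with $C(x,y,c)$, $C(y,z,d)$, $C(x,z,e)$, $cE_nd$ and $cE_ne$.
\end{enumerate}
So an infinite chain is coloured with at most $t=2_n$ colours, without a monochromatic triangle.

\begin{proof}[Proof of Theorem~\ref{speedup}]
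\textsc{Upper bound.} Argue in $\ea$, and suppose that an assignment shows $\cl(S_n)$ to be $N$-consistent, where $N=3\cdot t!+n+1$. By induction on $k\le n$, the ground terms of depth at most $N-k$ fall into at most $2_k$ classes of $E_k$. Indeed, by (A3), two $E_{k+1}$-inequivalent terms of depth at most $N-k-1$ are separated by a Skolem term of depth at most $N-k$. Thus they determine different sets of $E_k$-classes.

Iterating the Skolem function of (A1) gives a chain of $3\cdot t!$ terms. The Skolem function of (A4) colours its pairs by terms of depth at most $N-n$, hence with at most $t$ colours. Ramsey's theorem gives a monochromatic triangle, against (A5).

Since $N\le2_{n+4}$, the calculus that accepts each $S_n$ as its own proof, and accepts nothing else, is tame. Corollary~\ref{optimal} gives polynomial-size $\lkp$-proofs.

\smallskip\noindent\textsc{Lower bound.} Suppose that $S_n$ has an $\lk$-proof with fewer than $t$ strong inferences. Take a new free variable. Substitute it for every maximal term headed by a function symbol or constant, and for every free variable that is not characteristic. The result is a proof with at most $t$ free variables. We give a semantics for which such proofs are sound but the antecedent of $S_n$ is true.

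Let $K_0$ be a singleton, let $K_{k+1}$ be the power set of $K_k$, and put $K=K_0\times\dots\times K_n$. A \emph{configuration} is a finite linear order whose two-element subsets are coloured by the $t$ members of $K_n$, without a monochromatic triangle. Its \emph{elements} are the pairs $(p,\kappa)$, where $p$ is one of its points and $\kappa\in K$. Atomic formulae are interpreted thus:
\begin{itemize}
\item $<$ compares points;
\item $C(x,y,c)$ says that $x<y$ and that the colour of their points is the component of $c$ in $K_n$;
\item $E_k$ is equality of the components in $K_k$;
\item $e\in_kc$ says that the component of $e$ in $K_k$ belongs to the component of $c$ in $K_{k+1}$.
\end{itemize}
Other predicates are false, and the connectives are classical. To evaluate $\exists x\,B$ under an assignment, restrict the configuration to the points named by the free variables of $\exists x\,B$. The formula is true if some extension of this restriction by at most one point has an element satisfying $B$. The universal quantifier is dual.

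By induction on formulae, truth depends only on the values of the free variables and on the configuration they name, and it respects substitution of variables for variables. The sentences (A1)--(A5) are true. The witnesses for (A3) and (A4) can be taken on an existing point, and (A1) only needs a two-point configuration.

Call a sequent \emph{good} if it is true under every assignment in every nonempty configuration. Axioms are good. Structural rules, propositional rules, cuts and weak quantifier inferences preserve goodness.

Consider an inference $\exists L$ with critical formula $\exists x\,B$, and suppose that its conclusion fails in a configuration $Q$. We may assume that $Q$ has at most $t$ points. Let $Q_0\subseteq Q$ be named by the free variables of $\exists x\,B$. If a witness for $B$ lies on a point of $Q_0$, the premise fails in $Q$. Otherwise a witness lies in a configuration $Q_0\cup\{p\}$, with $p$ new.

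Insert $p$ into the order of $Q$ consistently with this configuration. Give the edges from $p$ to $Q\setminus Q_0$ distinct colours that do not occur on the edges from $p$ to $Q_0$. There are enough colours because $|Q|\le t$. A triangle containing a new edge has two different colours at $p$, so $Q\cup\{p\}$ is a configuration. Assigning the witness to the characteristic variable falsifies the premise.

The rule $\forall R$ is dual. Hence $S_n$ is good, which is impossible.
\end{proof}

Since $\lk$ polynomially simulates $\lk^+$, $\lk^{++}$ and $\lks$ when cuts are allowed, $\lkp$ is non-elementarily faster than each of them as well.

\section{Connections to the Epsilon Calculus}\label{SectEps}

\begin{defi}[$\lkc$]
An $\lkc$-proof of $S$ specifies function symbols $f_1,\dots,f_m$ not occurring in $S$, and formulae $A_i(y,\vec x)$ in the language of $S$ extended by $=$ and $f_1,\dots,f_{i-1}$. It consists of an $\lke$-proof of $S$ from the closures of
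\begin{gather}
\exists y\,A_i(y,\vec x)\to A_i(f_i(\vec x),\vec x),\label{choice}\\
\forall y\,\big(A_i(y,\vec x)\leftrightarrow A_j(y,\vec x')\big)\to f_i(\vec x)=f_j(\vec x').\label{ext}
\end{gather}
\end{defi}

The formulae \eqref{choice} are iterated Skolem axioms. A proof in the $\varepsilon$-calculus becomes an $\lkc$-proof when its $\varepsilon$-matrices, ordered by rank, are read as function symbols. Critical formulae then follow from \eqref{choice}, the $\varepsilon$-equality axioms are equality axioms, and \eqref{ext} is the axiom of extensionality.

Tower bounds on Herbrand complexity are known for the $\varepsilon$-calculus without equality \cite{MZ} and with $\varepsilon$-equality \cite{MM}. We know of no published bound that includes extensionality, so we prove one.

\begin{theorem}\label{chtame}
$\lkc$ is tame.
\end{theorem}

For a formula $B(y,\vec x)$ and a symbol $f$, let $W(B,f)$ consist of the two formulae
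\begin{gather}
B(y,\vec x)\to B(f\vec x,\vec x),\label{wit}\\
B(f\vec x,\vec x)\wedge B(f\vec x',\vec x')\wedge B(f\vec x',\vec x)\wedge B(f\vec x,\vec x')\to f\vec x=f\vec x'.\label{uni}
\end{gather}
The next lemma is a variant of Hilbert's substitution method.

\begin{lemma}[in $\ea$]\label{pool}
Let $U$ be a finite set of quantifier-free formulae containing $x=x$. Let $B$ be quantifier-free in its language, and let $f$ be new. Let $k$ be the number of ground terms of depth at most $N+1$ that are headed by $f$. If $U$ is $(2^kN)$-consistent, then $U\cup W(B,f)$ is $N$-consistent.
\end{lemma}
\begin{proof}
Let $\alpha$ be an assignment witnessing the hypothesis, with all remaining atoms false. A nonempty list $L$ of $f$-free ground terms determines a map $\rho$ from ground terms to $f$-free ones. It commutes with the symbols other than $f$. It sends $f(\vec s\,)$ to the first $w$ in $L$ for which $\alpha$ satisfies $B(w,\rho(\vec s\,))$. If there is no such $w$, it sends $f(\vec s\,)$ to the first term of $L$. Let $\alpha_L$ give each atom $R(\vec t\,)$ the value $\alpha(R(\rho(\vec t\,)))$.

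Start with the list containing only the dummy constant. As long as $\alpha_L$ falsifies an instance $B(t,\vec s\,)\to B(f(\vec s\,),\vec s\,)$ with $t,\vec s$ of depth at most $N$, append $\rho(t)$ to $L$.

To bound the number of steps, order the $k$ terms headed by $f$ by increasing depth. Give each the bit $1$ if $L$ contains a witness for it, and $0$ otherwise. Consider one step. As long as the earlier bits are unchanged, so are the values of $\rho$ on the earlier terms, because the new term is put at the end of $L$. Hence the first bit to change goes from $0$ to $1$. Some bit does change: if none changes before that of $f(\vec s\,)$, then this one does. So the bit vector increases lexicographically, and there are fewer than $2^k$ steps.

Each step raises the maximal depth in $L$ by at most $N$. At the end, $\rho$ therefore sends terms of depth at most $N$ to terms of depth at most $2^kN$. Thus $\alpha_L$ satisfies the required instances of $U$ and of \eqref{wit}. If it satisfies the antecedent of an instance of \eqref{uni}, then neither of the two chosen terms comes later in $L$ than the other. They coincide, and the instance follows from $x=x$.
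\end{proof}

\begin{proof}[Proof of Theorem~\ref{chtame}]
Argue in $\ea$, and consider a proof of size $n$. We first reduce its axioms to the form $W(B,f)$. Let $O_i(y,\vec x)$ say that $y=f_j(\vec x')$ for some $j<i$ and some $\vec x'$ such that $A_j(\cdot,\vec x')$ and $A_i(\cdot,\vec x)$ define the same set. Let $B_i(y,\vec x)$ be
\[
O_i(y,\vec x)\ \vee\ \Big(\neg\exists z\,O_i(z,\vec x)\wedge\big(\exists z\,A_i(z,\vec x)\to A_i(y,\vec x)\big)\Big).
\]
The set $B_i(\cdot,\vec x)$ is nonempty and depends only on the set $A_i(\cdot,\vec x)$.

Assume $W(B_i,f_i)$, together with \eqref{choice}, \eqref{ext} and the equality axioms for the earlier symbols. Then $B_i(f_i\vec x,\vec x)$ holds, and \eqref{uni} gives \eqref{ext} for $j=i$. This in turn gives the equality axiom for $f_i$. If $O_i(\cdot,\vec x)$ is nonempty, then $f_i\vec x$ belongs to it. In that case \eqref{choice}, and \eqref{ext} for $j<i$, follow from the axioms for the earlier symbols. If it is empty, they are immediate. These derivations have polynomial size.

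Next remove the quantifiers from each $B_i$, innermost first, reading $\forall$ as $\neg\exists\neg$. Replace $\exists z\,C(z,\vec x)$, with $C$ already quantifier-free, by $C(g\vec x,\vec x)$ for a new symbol $g$, and add $W(C,g)$. Place these symbols just before $f_i$. We obtain polynomially many symbols, each with axioms of the form $W$ for a quantifier-free formula in the earlier ones.

Let $U$ consist of these axioms and $\cl(S)$. Its closure has an $\lk$-refutation whose size is at most exponential in a polynomial of $n$, and whose logical depth is polynomial in $n$. By Lemma~\ref{herb}, $U$ is not $2_{q(n)}$-consistent for a fixed polynomial $q$.

Now remove the new symbols, last first, by Lemma~\ref{pool}. Each removal costs a fixed number of exponentials. The bound obtained for $\cl(S)$ is thus a tower of polynomial height.
\end{proof}

Combining Theorems~\ref{main} and~\ref{chtame}, we obtain:

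\begin{cor}\label{skolem}
Let $T$ be a theory that proves $\Pair(P)$ for some formula $P$. Every $\lkc$-proof from axioms of $T$ can be converted in polynomial time into an $\lke$-proof of the same conclusion from axioms of $T$. In particular, iterated Skolem functions and $\varepsilon$-terms, with or without extensionality, give at most polynomial speed-up over $T$.
\end{cor}

Here the new symbols do not occur in the axioms of $T$. The corollary applies to the theory of any term algebra with a binary constructor. It also applies, through Kuratowski pairs, to the set theory whose only axioms say that there are two objects and that unordered pairs exist. Neither of these theories codes finite functions in the sense of \cite{Avi}.

\section{Concluding Remarks}

Our optimality theorem is restricted to tame calculi. Some restriction is necessary, since first-order validity has no optimal proof system among all polynomial-time ones \cite{Mes}. Corollary~\ref{optimal} shows what a faster rule would have to do. Either it must raise Herbrand complexity beyond towers of polynomial height, or the bound on it must be unprovable in $\ea$. Refining the conditions on characteristic variables cannot outdo \eqref{rule} as long as the resulting calculus remains tame.

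The simulation uses cuts essentially, so it says nothing about cut-free proofs. Corollary~\ref{skolem} makes no claim about theories without pairing. Finally, $\lkp$ polynomially simulates the extensional $\varepsilon$-calculus, but we do not know whether there is an elementary simulation in the other direction. The sequents $S_n$ are natural candidates for a separation.

\end{document}
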